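\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,xspace}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\newcommand{\wpr}{$\mathsf{WP}$\xspace}
\newcommand{\gs}[1]{$#1\text{--}\mathsf{GS}$\xspace}
\newcommand{\dm}{d^{\mathrm m}}
\newcommand{\dc}{d^{\mathrm c}}
\DeclareMathOperator{\cost}{cost}

\title{Improved Core Guarantees for Semi-Centroid Clustering\\ via Stable Payments}
\author{Claude}
\date{Autonomous unpublished manuscript}

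\begin{document}
\maketitle

\begin{abstract}
In semi-centroid clustering, agents are split into $k$ clusters, each cluster is given a center, and every agent cares about both her center and the other members of her cluster. We study the balanced loss, which puts weight $\lambda$ on the distance to the farthest member and weight $1-\lambda$ on the distance to the center. The best known approximation to the core for this loss is $\min\{3,\frac2\lambda\}$. We introduce the widest proposal rule (\wpr), which rounds a stable system of payments to a clustering, and prove that it achieves the factor $\frac{3+\lambda}{1+\lambda}$. This is a strict improvement for every $\lambda\in(0,1)$. We then turn to efficient computation and give greedy rules that achieve the factor $3$ for $\lambda\leq\frac13$, the factor $1+\frac1\lambda$ for every $\lambda>0$, and a factor below $3.31$ on the whole range. The optimal factor remains open.
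\end{abstract}

\textbf{JEL Classification code:} D71

\section{Introduction}

Consider a company that divides its employees into $k$ teams and picks an office for each team. An employee wants a short trip to her office, but she also has to visit her teammates, so she dislikes being grouped with someone who lives far away. If $\frac nk$ of the $n$ employees could form their own team and choose an office such that all of them are much better off, they have good reason to reject the plan. How close can the company come to a plan that faces no such objection?

This question belongs to the study of proportionally fair clustering, where the plans without objections form the \emph{core}. Because the core can be empty, one asks for the \emph{$\alpha$-core}, which only rules out groups whose members all reduce their losses by a factor of more than $\alpha$. Two special cases have received most of the attention. In \emph{centroid} clustering, only the distance to the center matters, and the $(1+\sqrt2)$-core is always non-empty \citep{CFLM19}. In \emph{non-centroid} clustering with maximum loss, only the distance to the farthest member matters, and the $2$-core is always non-empty \citep{CMS24}.

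\citet{CSY25} combined the two concerns under the name \emph{semi-centroid} clustering. They proved that the $3$-core is non-empty even if members and centers are evaluated in unrelated metrics. For the \emph{balanced loss}, where there is one metric and the distances to the farthest member and to the center have weights $\lambda$ and $1-\lambda$, their guarantee is $\min\{3,\frac2\lambda\}$. Hence, for all $\lambda\in(0,\frac23]$, nothing better was known for one metric than for two, and the guarantee was well above those for the two special cases.

The source of the difficulty is that agents impose costs on each other. In centroid clustering, an agent can switch to a nearby center without affecting anybody else. In semi-centroid clustering, she has to join the cluster of that center, and she may become its farthest member. In this paper, we ask how much of this cost is necessary and, in particular, whether the balanced loss always allows for a factor below $3$.

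\paragraph{Contributions}
We first introduce the \emph{widest proposal rule} (\wpr). Under this rule, every agent receives a budget, and groups use their budgets to fund proposals, each of which consists of a cluster and a center. Proposals can be funded fractionally, which guarantees that a stable system of payments exists. The rule then selects leaders greedily and merges all proposals that a leader pays for into one cluster. This cluster receives the center of the leader's \emph{widest} proposal, i.e., the one containing the member farthest from her. With this choice, the leader is no worse off in the merged cluster than in one of her funded proposals, so the distance to the farthest member and the distance to the center are paid for together.

Our main result is that \wpr satisfies the $\frac{3+\lambda}{1+\lambda}$-core. This improves on $\min\{3,\frac2\lambda\}$ for every $\lambda\in(0,1)$. For equal weights, the factor drops from $3$ to $\frac73$, which is below the best known factor $1+\sqrt2$ for centroid clustering. The result also holds for two metrics, provided that the member metric dominates a suitable multiple of the center metric.

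We do not know how to compute \wpr in polynomial time, so we also introduce the family of \emph{greedy seed rules}. These rules run in polynomial time and achieve the factor $3$ for $\lambda\leq\frac13$, the factor $\frac{3+4\lambda}{1+\lambda}$ for all $\lambda$, and the factor $1+\frac1\lambda$ for all $\lambda>0$. For every $\lambda\notin(\frac13,\frac12)$, they thus match or beat the factor $\min\{3,\frac2\lambda\}$, which was previously known for $\lambda<\frac23$ only as an existence result. \Cref{tab:results} compares the bounds.

Our results fall short of determining the optimal factor, since we prove no new lower bounds. They also do not improve the known factors at the endpoints $\lambda=0$ and $\lambda=1$, or for two unrelated metrics.

\begin{table}
\centering
\begin{tabular}{@{}llcccc@{}}
\toprule
 & & General bound & $\lambda=\frac14$ & $\lambda=\frac12$ & $\lambda=\frac34$\\
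\midrule
Existence & \citet{CSY25} & $\min\{3,\frac2\lambda\}$ & $3$ & $3$ & $\frac83$\\[3pt]
 & \Cref{thm:main} & $\frac{3+\lambda}{1+\lambda}$ & $\frac{13}5$ & $\frac73$ & $\frac{15}7$\\[3pt]
\midrule
Polynomial time & \citet{CSY25} & $\min\{f_\lambda,\frac2\lambda\}$ & $>3$ & $>3$ & $\frac83$\\[3pt]
 & \Cref{thm:greedy} & $\leq\frac{3+\sqrt{13}}2$ & $3$ & $3$ & $\frac73$\\
\bottomrule
\end{tabular}
\caption{Approximation factors to the core for the balanced loss with weight $\lambda$ on the farthest member. The term $f_\lambda>3$ is the guarantee of a ball-growing algorithm of \citet{CSY25}.}
\label{tab:results}
\end{table}

\paragraph{Related Work}
The core of centroid clustering was introduced by \citet{CFLM19}, who obtained the factor $1+\sqrt2$ with the Greedy Capture algorithm and proved a lower bound of $2$. \citet{MiSh20} gave better guarantees for special metric spaces, and \citet{CDO26a} recently raised the general lower bound to $2.1508$. The non-centroid model is due to \citet{CMS24}, and \citet{BDKP25} showed that its $\alpha$-core can be empty for every $\alpha<2^{1/5}$.

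The paper closest to ours in subject is that of \citet{CSY25}, from which we take the model. Their algorithms first form clusters greedily and then let agents switch to other clusters if this does not hurt the members too much. Our greedy seed rules follow the same two-phase pattern. They differ in how the initial clusters are scored and in how the switches are analyzed.

The paper closest to ours in method is that of \citet{CDO26b}. These authors proved that centroid clustering has a non-empty $2$-core if every agent is a feasible center. To do so, they obtain a fractional core outcome from the theorem of \citet{Scar67} and round it by greedily selecting agents with disjoint supports. We use this plan for \wpr, and greedy selection of this kind goes back at least to \citet{HoSh86}. What we add is a fractional solution over pairs of clusters and centers, together with a rounding that controls both parts of the loss and places no condition on the feasible centers. The existence of our fractional solution follows from a theorem of \citet{AhFl03} on stable matchings in hypergraphs.

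\section{Model and Axioms}
\label{sec:model}

Let $N$ be a set of $n\geq1$ agents, $M$ a finite and non-empty set of feasible centers, and $k$ a positive integer. A \emph{clustering} $X$ partitions $N$ into at most $k$ non-empty clusters and assigns a center in $M$ to each of them, where different clusters may have the same center. We write $q=\lceil\frac nk\rceil$ for the number of agents that deserve a cluster.

The next three subsections introduce the agents' losses, our fairness axiom, and the payments on which our main rule is based.

\subsection{Losses}

Let $\dm$ be a pseudometric on $N$ (the \emph{member metric}) and $\dc$ a pseudometric on $N\cup M$ (the \emph{center metric}). The loss of an agent $i$ in a cluster $S\ni i$ with center $x$ is
\[
\ell_i(S,x)=m_i(S)+\dc(i,x),\qquad\text{where } m_i(S)=\max_{h\in S}\dm(i,h).
\]
By $\ell_i(X)$, we denote the loss of $i$ in her cluster of the clustering $X$. Removing agents from a cluster never increases the losses of the remaining members. Furthermore, the triangle inequalities of $\dm$ and $\dc$ show for all $i,j\in S$ and $x\in M$ that
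\begin{equation}
\label{eq:transfer}
\ell_i(S,x)\leq \dm(i,j)+\dc(i,j)+\ell_j(S,x).
\end{equation}

\begin{definition}[Balanced and coupled losses]
Let $\lambda\in[0,1]$. The loss is \emph{$\lambda$-balanced} if $\dm=\lambda d$ and $\dc=(1-\lambda)d$ for a pseudometric $d$ on $N\cup M$. It is \emph{$\lambda$-coupled} if $\lambda\,\dc(i,j)\leq(1-\lambda)\,\dm(i,j)$ for all $i,j\in N$.
\end{definition}

Every $\lambda$-balanced loss is $\lambda$-coupled, and every loss is $0$-coupled. The $0$-balanced and $1$-balanced losses are those of centroid and non-centroid clustering, respectively.

\subsection{Core}

\begin{definition}[$\alpha$-core]
Let $\alpha\geq1$. A group $S\subseteq N$ with $|S|\geq\frac nk$ and a center $y\in M$ \emph{$\alpha$-block} a clustering $X$ if $\alpha\cdot\ell_i(S,y)<\ell_i(X)$ for all $i\in S$. A clustering is in the \emph{$\alpha$-core} if it is not $\alpha$-blocked, and a rule \emph{satisfies the $\alpha$-core} if it always returns such a clustering.
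\end{definition}

We call a pair $(S,y)$ with $|S|=q$ and $y\in M$ a \emph{proposal}, and we let $\mathcal P$ denote the set of all proposals. If a larger group $\alpha$-blocks a clustering, then so does each of its subsets of size $q$. It therefore suffices to rule out blocking proposals.

\subsection{Stable Payments}

Suppose that every agent owns one unit of money, and that funding a proposal to the degree $t$ costs each of its members $t$ units. A \emph{payment scheme} is a function $w:\mathcal P\to[0,1]$ under which no agent spends more than she owns, i.e., $\sum_{(S,y)\in\mathcal P\colon i\in S}w(S,y)\leq1$ for all $i\in N$. Given such a scheme, we define
\[
F_i=\{(S,y)\in\mathcal P\colon i\in S \text{ and } w(S,y)>0\}
\]
as the set of proposals that agent $i$ pays for. Agent $i$ is \emph{exhausted} if she spends her entire unit. In this case, we let $R_i=\max_{(S,y)\in F_i}\ell_i(S,y)$ be her worst loss in a proposal that she pays for.

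\begin{definition}[Stability]
A payment scheme is \emph{stable} if, for every proposal $(S,y)$, there is an exhausted agent $i\in S$ with $\ell_i(S,y)\geq R_i$.
\end{definition}

In other words, every proposal has a member who has no money left and no wish to redirect any of it to this proposal. To show that stable schemes exist, we need the following consequence of Scarf's lemma.

\begin{theorem}[\citealp{AhFl03}]
\label{thm:AF}
Let $(V,E)$ be a finite hypergraph with non-empty edges in which every vertex $v$ has a linear order $\succeq_v$ on the edges containing it. There is a function $w:E\to\mathbb R_{\geq0}$ such that $\sum_{e\ni v}w(e)\leq1$ for all $v\in V$ and every edge $e$ contains a vertex $v$ with $\sum_{f\ni v\colon f\succeq_v e}w(f)=1$.
\end{theorem}

\begin{proposition}
\label{prop:stable}
Every instance admits a stable payment scheme.
\end{proposition}

\begin{proof}
We take the agents as vertices and add a private vertex $v_P$ for each proposal $P=(S,y)$. The proposal $P$ is represented by the edge $S\cup\{v_P\}$, so distinct proposals have distinct edges. Each agent orders her edges by her loss, preferring smaller losses and breaking ties arbitrarily. The function $w$ given by \Cref{thm:AF} is then a payment scheme.

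Now fix a proposal $P=(S,y)$ and let $v$ be the vertex that \Cref{thm:AF} provides for its edge. If $v$ is an agent $i$, she spends one unit on proposals that she weakly prefers to $P$. She is thus exhausted and pays for no other proposals, which means that $R_i\leq\ell_i(S,y)$. If $v=v_P$, then $w(P)=1$. In this case, every $i\in S$ is exhausted and has $F_i=\{P\}$, so $R_i=\ell_i(S,y)$.
\end{proof}

\section{Widest Proposal Rule}
\label{sec:wp}

A stable payment scheme may fund many overlapping proposals, so it is not yet a clustering. By stability, however, it suffices to give every exhausted agent $i$ a loss close to $R_i$. The \emph{widest proposal rule} (\wpr) does this in rounds. In each round, the unassigned exhausted agent $j$ with the smallest value $R_j$ becomes a \emph{leader}. Her cluster consists of all unassigned agents with whom she shares a funded proposal, and its center is taken from a proposal $(T,z)\in F_j$ that maximizes $m_j(T)$. Agents who are left over at the end form one more cluster. The rule is described in \Cref{alg:wp}, where ties are broken arbitrarily.

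\begin{algorithm}[t]
\caption{Widest proposal rule}
\label{alg:wp}
Let $w$ be a stable payment scheme and set $U\gets N$\;
\While{$U$ contains an exhausted agent}{
  $j\gets$ an exhausted agent in $U$ with minimal $R_j$\;
  $C_j\gets U\cap\bigcup_{(S,y)\in F_j}S$\;
  $(T,z)\gets$ a proposal in $F_j$ with maximal $m_j(T)$\;
  Open the cluster $C_j$ with center $z$ and set $U\gets U\setminus C_j$\;
}
If $U\neq\emptyset$, open the cluster $U$ with an arbitrary center\;
\end{algorithm}

\begin{example}
\label{ex:hexagon}
Consider a circle of length $12$ with the arc-length metric and the $\lambda$-balanced loss. There are six agents at the positions $0,2,\dots,10$, the feasible centers are at $1,3,\dots,11$, and $k=3$. Hence, $q=2$. Let $w$ fund each pair of neighboring agents, with the center between them, to the degree $\frac12$. All agents are then exhausted with $R_i=2\lambda+(1-\lambda)=1+\lambda$. No proposal gives any member a smaller loss, so $w$ is stable.

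The rule may choose agent $0$ as the first leader and open $\{10,0,2\}$ with center $11$. It may next choose agent $6$ and open $\{4,6,8\}$ with center $7$. Both leaders have a loss of $1+\lambda$. The agents $2$ and $4$ are worst off, with a loss of $4\lambda+3(1-\lambda)=3+\lambda$.
\end{example}

Our main theorem shows that the ratio in this example is the worst that can occur.

\begin{theorem}
\label{thm:main}
For every $\lambda\in[0,1]$ and every $\lambda$-coupled loss, \wpr returns a clustering in the $\frac{3+\lambda}{1+\lambda}$-core. In particular, this holds for the $\lambda$-balanced loss.
\end{theorem}

\begin{proof}
Let $w$ be the stable payment scheme used by \wpr, which exists by \Cref{prop:stable}, and let $X$ be the output of the rule. Each leader $j$ belongs to $C_j$ because $F_j\neq\emptyset$, so the rule terminates and partitions $N$. We proceed in four steps.\medskip

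\noindent\textbf{Claim 1: \wpr opens at most $k$ clusters.}

After the round of a leader $j$, all members of all proposals in $F_j$ are assigned. No later leader is thus a member of such a proposal, so the sets $F_j$ of the leaders are pairwise disjoint. Each of these sets has total weight $1$ because leaders are exhausted. The number $L$ of leaders therefore satisfies
\[
q\cdot L\;\leq\; q\sum_{P\in\mathcal P}w(P)\;=\;\sum_{i\in N}\sum_{P\in F_i}w(P)\;\leq\; n\;\leq\; q\cdot k.
\]
If $L\leq k-1$, there is room for the additional cluster opened in the last line. If $L=k$, all of the above inequalities are tight, so every agent is exhausted. Then $U$ is empty when the loop ends, and no additional cluster is opened.\medskip

\noindent\textbf{Claim 2: Every leader $j$ satisfies $\ell_j(X)\leq R_j$.}

Let $(T,z)\in F_j$ be the proposal chosen in the round of $j$. Every agent $h\in C_j$ is a member of some proposal $(S,y)\in F_j$, so the choice of $T$ implies that $\dm(j,h)\leq m_j(S)\leq m_j(T)$. This means that $m_j(C_j)\leq m_j(T)$, and hence
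\[
\ell_j(X)=m_j(C_j)+\dc(j,z)\leq m_j(T)+\dc(j,z)=\ell_j(T,z)\leq R_j.
\]

\noindent\textbf{Claim 3: Every exhausted agent $i$ satisfies $\ell_i(X)\leq\frac{3+\lambda}{1+\lambda}R_i$.}

The loop assigns all exhausted agents, so $i\in C_j$ for some leader $j$. Since $i$ was unassigned when $j$ was chosen, we have $R_j\leq R_i$. Moreover, there is a proposal $(S,y)\in F_j$ with $i\in S$. This proposal has positive weight, so it also belongs to $F_i$.

Both $m_i(S)$ and $m_j(S)$ are at least $\dm(i,j)$, and $\dc(i,y)+\dc(j,y)\geq\dc(i,j)$. Adding up the losses of $i$ and $j$ for this proposal therefore gives
\[
2\,\dm(i,j)+\dc(i,j)\leq\ell_i(S,y)+\ell_j(S,y)\leq R_i+R_j\leq2R_i.
\]
Next, the condition $\lambda\,\dc(i,j)\leq(1-\lambda)\,\dm(i,j)$ is equivalent to
\[
(1+\lambda)\big(\dm(i,j)+\dc(i,j)\big)\leq2\,\dm(i,j)+\dc(i,j).
\]
Together, these inequalities show that $\dm(i,j)+\dc(i,j)\leq\frac{2}{1+\lambda}R_i$. By \Cref{eq:transfer} and Claim~2, we conclude that
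\[
\ell_i(X)\leq\dm(i,j)+\dc(i,j)+\ell_j(X)\leq\frac{2}{1+\lambda}R_i+R_j\leq\frac{3+\lambda}{1+\lambda}R_i.
\]

\noindent\textbf{Claim 4: No proposal $\frac{3+\lambda}{1+\lambda}$-blocks $X$.}

Consider any proposal $(S,y)$. By stability, it has an exhausted member $i$ with $R_i\leq\ell_i(S,y)$. Claim~3 then shows that $\ell_i(X)\leq\frac{3+\lambda}{1+\lambda}\ell_i(S,y)$, so $(S,y)$ does not block $X$.
\end{proof}

\begin{remark}
For $\lambda\in(0,1)$, the factor $\frac{3+\lambda}{1+\lambda}$ is smaller than $3$. It is also smaller than $\frac2\lambda$, since this is equivalent to $(\lambda+2)(\lambda-1)<0$. For $\lambda>\sqrt2-1$, it is even smaller than $1+\sqrt2$. At the endpoints, \Cref{thm:main} gives alternative proofs of the factor $3$ for two arbitrary metrics \citep{CSY25} and the factor $2$ for non-centroid clustering \citep{CMS24}.
\end{remark}

\begin{remark}
Our analysis of \wpr is tight if the stable scheme and the tie-breaking are arbitrary. In \Cref{ex:hexagon}, the agents $2$ and $4$ each have a loss of $3+\lambda$, whereas the proposal $(\{2,4\},3)$ gives each of them a loss of $1+\lambda$. This is a statement about the rule only, as the instance does have clusterings in the exact core.
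\end{remark}

\section{Greedy Seed Rules}
\label{sec:greedy}

The proof of \Cref{thm:main} does not yield an efficient algorithm. The number of proposals is exponential, and computing fractional stable matchings in general hypergraphs is PPAD-complete \citep{KPRST13}. We thus complement \wpr with a family of polynomial-time rules. Throughout this section, the loss is $\lambda$-balanced with respect to a pseudometric $d$, so that $\dm(i,j)+\dc(i,j)=d(i,j)$.

Our rules avoid searching for clusters of small diameter by measuring distances between members through a reference point. Formally, a \emph{seed} $(C,x,p)$ consists of a non-empty set $C\subseteq N$, a center $x\in M$, and a reference point $p\in N\cup M$. Its cost is
\[
\cost(C,x,p)=\max_{i\in C}\Big(\lambda\,d(i,p)+\lambda\max_{h\in C}d(h,p)+(1-\lambda)\,d(i,x)\Big).
\]
By the triangle inequality, $\ell_i(C,x)\leq\cost(C,x,p)$ for all $i\in C$.

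The \emph{$\theta$-greedy seed rule} (\gs{\theta}) has a parameter $\theta\geq0$ and works in two phases. In the first phase, it repeatedly picks a cheapest seed on $q$ of the remaining agents and removes these agents. Each picked seed is then enlarged to all agents whose presence would raise the losses of its members by at most $\theta$ times its cost. In the second phase, every agent joins the best enlarged seed that contains her. \Cref{alg:gs} gives the details.

\begin{algorithm}[t]
\caption{$\theta$-greedy seed rule}
\label{alg:gs}
$U\gets N$ and $s\gets0$\;
\While{$U\neq\emptyset$}{
  $s\gets s+1$\;
  $(C_s,x_s,p_s)\gets$ a seed of minimal cost subject to $C_s\subseteq U$ and $|C_s|=\min\{q,|U|\}$\;
  $K_s\gets\cost(C_s,x_s,p_s)$\;
  $B_s\gets\{j\in N\colon\lambda\,d(j,h)\leq\theta K_s\text{ for some }h\in C_s\}$\;
  $U\gets U\setminus C_s$\;
}
Assign each agent $j$ to an index $s$ that minimizes $\ell_j(B_s,x_s)$ subject to $j\in B_s$\;
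For each index $s$ with assigned agents, open a cluster of these agents with center $x_s$\;
\end{algorithm}

The following proposition collects all that we need to know about these rules.

\begin{proposition}
\label{prop:seed}
For every $\theta\geq0$, \gs{\theta} computes a clustering $X$ in polynomial time. Moreover, for every proposal $(S,y)$, there are an agent $i\in S$ and a number $K\geq0$ such that the following claims hold.
\begin{enumerate}[leftmargin=*,label=(\arabic*)]
\item $K\leq\cost(S,y,p)$ for all $p\in N\cup M$.
\item $\ell_j(X)\leq(1+\theta)K+d(i,j)$ for all $j\in S$ with $\lambda\,d(i,j)\leq\theta K$.
\end{enumerate}
\end{proposition}

\begin{proof}
The loop runs $\lceil\frac nq\rceil\leq k$ times, and every agent can be assigned because $C_s\subseteq B_s$. Hence, $X$ is a clustering. To find a cheapest seed, we enumerate all $x\in M$, $p\in N\cup M$, and $D\in\{d(h,p)\colon h\in U\}$. For each choice, we consider the agents $h\in U$ with $d(h,p)\leq D$. If there are enough of them, we take the required number with the smallest values of $\lambda\,d(h,p)+(1-\lambda)\,d(h,x)$. When $x$, $p$, and $D$ are the center, the reference point, and the radius around $p$ of an optimal seed, the resulting seed costs no more than this optimal one. All other steps clearly take polynomial time.

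Now fix a proposal $(S,y)$ and let $s$ be the first index with $C_s\cap S\neq\emptyset$. We choose any $i\in C_s\cap S$ and set $K=K_s$. At the start of round $s$, all $q$ agents of $S$ are still in $U$. Every seed $(S,y,p)$ is thus feasible in this round, which proves (1).

For (2), we note that every $h'\in B_s$ satisfies $\lambda\,d(h',h)\leq\theta K$ for some $h\in C_s$. This implies that $\lambda\,d(i,h')\leq\lambda\,d(i,h)+\theta K$, and therefore
\[
\ell_i(B_s,x_s)\leq\ell_i(C_s,x_s)+\theta K\leq(1+\theta)K.
\]
Let $j\in S$ be an agent with $\lambda\,d(i,j)\leq\theta K$, so that $j\in B_s$, and let $s'$ be the index that $j$ is assigned to. Her cluster is a subset of $B_{s'}$. By the choice of $s'$ and \Cref{eq:transfer}, it follows that
\[
\ell_j(X)\leq\ell_j(B_{s'},x_{s'})\leq\ell_j(B_s,x_s)\leq d(i,j)+\ell_i(B_s,x_s)\leq d(i,j)+(1+\theta)K.\qedhere
\]
\end{proof}

The best choice of $\theta$ depends on $\lambda$. If agents care mostly about the other members, it is best not to enlarge the seeds. If they care mostly about the center, enlarging the seeds pays off.

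\begin{theorem}
\label{thm:greedy}
The following statements hold for the $\lambda$-balanced loss.
\begin{enumerate}[leftmargin=*,label=(\arabic*)]
\item If $\lambda>0$, \gs{0} satisfies the $(1+\frac1\lambda)$-core.
\item For every $\lambda\in[0,1]$ and $\theta=\frac{1+\lambda}{2+3\lambda}$, \gs{\theta} satisfies the $\frac{3+4\lambda}{1+\lambda}$-core.
\item If $\lambda\leq\frac13$, \gs{\frac12} satisfies the $3$-core.
\end{enumerate}
In particular, a clustering in the $\frac{3+\sqrt{13}}2$-core can be computed in polynomial time for every $\lambda\in[0,1]$.
\end{theorem}

\begin{proof}
Let $X$ be the output of the rule under consideration, fix a proposal $(S,y)$, and let $i$ and $K$ be as in \Cref{prop:seed}. For each $j\in S$, we abbreviate $t_j=d(i,j)$, $a_j=d(j,y)$, and $L_j=\ell_j(S,y)$. Furthermore, we set $t=\max_{j\in S}t_j$. With this notation, it holds that
\begin{equation}
\label{eq:losses}
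L_i=\lambda t+(1-\lambda)a_i\qquad\text{and}\qquad L_j\geq\lambda t_j+(1-\lambda)a_j\quad\text{for all }j\in S.
\end{equation}
Using $i$ and $y$ as reference points in \Cref{prop:seed}~(1) yields
\begin{equation}
\label{eq:refs}
K\leq\lambda t+\max_{j\in S}\big(\lambda t_j+(1-\lambda)a_j\big)\qquad\text{and}\qquad K\leq(1+\lambda)\max_{j\in S}a_j.
\end{equation}

\noindent\textbf{Statement (1):}
For $\theta=0$ and $j=i$, \Cref{prop:seed}~(2) shows that $\ell_i(X)\leq K$. Since $t_j\leq t$ and $a_j\leq a_i+t$ for all $j\in S$, the first bound in \Cref{eq:refs} implies that
\[
\ell_i(X)\leq K\leq(1+\lambda)t+(1-\lambda)a_i\leq\Big(1+\frac1\lambda\Big)L_i.
\]
Hence, $(S,y)$ does not $(1+\frac1\lambda)$-block $X$.\medskip

\noindent\textbf{Preparation for (2) and (3):}
In both statements, $\theta>0$ and the claimed factor is $\alpha=1+\frac1\theta$. We set $\delta=\theta K$, which means that $(1+\theta)K=\alpha\delta$. Suppose that $(S,y)$ does $\alpha$-block $X$. Applying \Cref{prop:seed}~(2) to $j=i$ gives $\alpha L_i<\ell_i(X)\leq\alpha\delta$, so $L_i<\delta$. Every $j\in S$ consequently satisfies $\lambda t_j\leq\lambda t\leq L_i<\delta$. We can thus apply \Cref{prop:seed}~(2) to all members of $S$ and obtain
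\begin{equation}
\label{eq:all}
L_j<\delta+\frac{t_j}{\alpha}\qquad\text{for all }j\in S.
\end{equation}
Next, let $j\in S$ be an agent with $t_j=t$. Since $a_j\geq t-a_i$, \Cref{eq:losses} shows that
\[
L_j\geq t-(1-\lambda)a_i=(1+\lambda)t-L_i>(1+\lambda)t-\delta.
\]
Comparing this with \Cref{eq:all}, we derive that
\begin{equation}
\label{eq:radius}
\Big(1+\lambda-\frac1\alpha\Big)t<2\delta.
\end{equation}
In each of the two cases, we will now infer that $K<K$.\medskip

\noindent\textbf{Statement (2):}
For $\alpha=\frac{3+4\lambda}{1+\lambda}$, it holds that
\[
\lambda+\frac1\alpha=\frac{(1+2\lambda)^2}{3+4\lambda}\qquad\text{and}\qquad1+\lambda-\frac1\alpha=\frac{2(1+\lambda)(1+2\lambda)}{3+4\lambda}.
\]
We combine the first bound in \Cref{eq:refs} with \Cref{eq:losses,eq:all,eq:radius} to conclude that
\[
K\leq\lambda t+\max_{j\in S}L_j<\delta+\Big(\lambda+\frac1\alpha\Big)t\leq\delta+\frac{1+2\lambda}{1+\lambda}\,\delta=\frac{2+3\lambda}{1+\lambda}\,\delta=K.
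\]
This is a contradiction.\medskip

\noindent\textbf{Statement (3):}
Here, $\alpha=3$ and $\delta=\frac K2$, and \Cref{eq:radius} states that $t<\frac{6\delta}{2+3\lambda}$. Because $\frac13-\lambda\geq0$, \Cref{eq:losses,eq:all} imply for every $j\in S$ that
\[
(1-\lambda)a_j\leq L_j-\lambda t_j<\delta+\Big(\frac13-\lambda\Big)t_j\leq\delta+\Big(\frac13-\lambda\Big)\frac{6\delta}{2+3\lambda}=\frac{4-3\lambda}{2+3\lambda}\,\delta.
\]
The second bound in \Cref{eq:refs} now shows that
\[
K<\frac{(1+\lambda)(4-3\lambda)}{2(1-\lambda)(2+3\lambda)}\,K=\frac{4+\lambda-3\lambda^2}{4+2\lambda-6\lambda^2}\,K\leq K.
\]
The last step uses that the denominator exceeds the numerator by $\lambda(1-3\lambda)\geq0$. This is again a contradiction.\medskip

Finally, the factor in (1) decreases in $\lambda$, the factor in (2) increases in $\lambda$, and both equal $\frac{3+\sqrt{13}}2$ at $\lambda=\frac{\sqrt{13}-1}6$. The smaller of the two is hence never larger than $\frac{3+\sqrt{13}}2$.
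\end{proof}

\section{Conclusion}

We have shown that the $\lambda$-balanced loss always admits a clustering in the $\frac{3+\lambda}{1+\lambda}$-core. The factor $3$ is thus not optimal for any $\lambda>0$, and the factor $\frac2\lambda$ is not optimal for any $\lambda<1$. The result comes from rounding a stable payment scheme, where each merged cluster takes its center from the widest proposal of its leader. We have also given greedy rules that run in polynomial time and achieve a factor of at most $3$ for all $\lambda\notin(\frac13,\frac12)$, and a factor below $3.31$ otherwise.

Several questions remain. The main one is the optimal factor, which is not known for any value of $\lambda$. In particular, our bound tends to $3$ as $\lambda$ tends to $0$, whereas the factor $1+\sqrt2$ is possible at $\lambda=0$. It would be interesting to know whether even a tiny concern for the other members makes the core harder to approximate. On the computational side, we leave open whether the factor $\frac{3+\lambda}{1+\lambda}$ can be reached in polynomial time, and whether the factor $3$ can be reached in polynomial time for $\lambda\in(\frac13,\frac12)$.

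\end{document}
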